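\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\END}{END}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\GG}{\mathbb G}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\sloppy

\title{Structural matrix algebras, species and arbitrary gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all group gradings on a structural matrix algebra, for an
arbitrary preorder, field and group. Every grading comes from a graded
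flag over an algebra glued from graded division algebras and
multiplicity-free bimodules, and the isomorphism types are the orbits
of a group action. Over an algebraically closed field of any
characteristic there are finitely many gradings up to equivalence. For
abelian groups we parametrize the gradings by equivariant cocycles. For
the alternating group $A_4$, counting the possible gluings is as hard
as counting the $3$-colourings of a bipartite graph.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Let $k$ be a field and $\rho$ a preorder on $\{1,\ldots,n\}$. The
matrix units $e_{ij}$ with $i\rho j$ span a subalgebra $M(\rho,k)$ of
$M_n(k)$, called a structural matrix algebra. Let $\C$ be the poset of
equivalence classes of $\rho$, let $m_\alpha$ be the size of the class
$\alpha$, and let $\Aut_0(\C)$ be the group of automorphisms of $\C$
that preserve these sizes. Be\c sleag\u a and D\u asc\u alescu
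\cite{bd} constructed gradings on $M(\rho,k)$ by a group $G$ from
graded $\rho$-flags, and showed that their isomorphism types correspond
to certain orbits in $G^n$. These gradings are good, that is, the
matrix units are homogeneous.

Arbitrary gradings have been classified in two cases. The first is that
of block triangular matrices, where $\C$ is a chain; see
\cite{vz,rfd,y,dgk}, and \cite{ek} for full matrix algebras. Here a
single graded division algebra governs the grading. The second is that
of partial orders, where all $m_\alpha$ are $1$. It was studied by
Santulo, Souza and Yasumura \cite{ssy} and by Dos Santos and Yasumura
\cite{sy}. Hindi and Sch\"utzer \cite{hs} completed it, for any group
and over any indecomposable commutative ring. Their invariants are
group algebras of finite abelian groups, bimodules induced from
characters, and structure constants subject to polynomial conditions.
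They also proved that, over an algebraically closed field of
characteristic zero, the structure constants take finitely many values
up to equivalence. For a general preorder, the work known to us
concerns good gradings only; see \cite{bd,bdw,loop}.

The purpose of this paper is to classify all $G$-gradings on
$M(\rho,k)$, for all $\rho$, $k$ and $G$. The plan, which is to cut the
algebra by homogeneous idempotents and study the resulting bimodules,
is that of \cite{ssy,hs}. In Sections \ref{secbim} and \ref{secspecies}
we introduce species. A species $\D$ is a family of graded division
algebras joined by multiplicity-free graded bimodules. Explicit
equations define a set $\Sigma(\D)$ of classes of gluings of $\D$ into
an algebra. In Section \ref{secflags} we prove that every grading comes
from a graded flag over such an algebra, and in Section \ref{seciso} we
decide when two flags give isomorphic gradings. The outcome is Theorem
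\ref{main}: the isomorphism types of $G$-gradings on $M(\rho,k)$ are in
bijection with
$$\coprod_{\D}\big(\Sigma(\D)\times K_\rho(\D)\big)/\Aut(\D),$$
where $K_\rho(\D)$ is a set of families of multisets of cosets in $G$.
The classification in \cite{bd} is one term of this union. Other terms
show behaviour that is absent from both known cases. One graded
division algebra can spread over diagonal blocks of different sizes,
and the poset can be a McKay graph.

Section \ref{secgluings} studies $\Sigma(\D)$. We determine it when
$\C$ has a greatest element. We prove that it is finite over every
algebraically closed field, which for partial orders removes the
restriction on the characteristic in \cite{hs}. In Section
\ref{secabelian} we show that for abelian $G$, over any field, species
and gluings can be replaced by the elements of a group of cocycles.

For non-abelian $G$ our description is not a closed list. As for full
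matrix algebras, graded division algebras are part of the data, and
$\Sigma(\D)$ is in general given by equations. We show that there are
obstacles to being more explicit. A list of the bimodules would contain
a list of all strong Gelfand pairs of finite groups. Moreover, already
for $G=A_4$ the gluings need not form a coset of a group, and computing
$|\Sigma(\D)|$ is $\#P$-hard.

Algebras and modules are finite dimensional unless the context says
otherwise. The neutral element of $G$ is $e$, and $x_g$ is the
component of degree $g$ of $x$. For a finite poset $X$ and non-zero
vector spaces $U_\alpha$, $\alpha\in X$, put
$$M(X,U)=\bigoplus_{\alpha\le\beta}\Hom(U_\beta,U_\alpha)=S\oplus J,$$
where $S=\prod_\alpha\End(U_\alpha)$ is the diagonal and $J$, the sum
of the other terms, is the Jacobson radical. Let $\varepsilon_\alpha$
be the identity of $\End(U_\alpha)$. These are, up to isomorphism, the
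structural matrix algebras: $M(\rho,k)$ is obtained for $X=\C$ and
$\dim U_\alpha=m_\alpha$. We use the following standard facts.
\begin{enumerate}
\item[(F1)] A subalgebra complementary to $J$ is conjugate to $S$ by an
element of $1+J$ (Wedderburn--Malcev). Hence $M(X,U)$ determines the
poset $X$, weighted by the numbers $\dim U_\alpha$, up to isomorphism.
\item[(F2)] An idempotent $f\ne0$ of $A=M(X,U)$ is conjugate to its
diagonal part. Hence $fAf$ is a structural matrix algebra.
\item[(F3)] In any finite dimensional algebra, two complete sets of
orthogonal primitive idempotents are conjugate after reordering.
\end{enumerate}

\section{Graded division algebras and their bimodules}\label{secbim}

A graded division algebra is a non-zero $G$-graded algebra $D$ whose
non-zero homogeneous elements are invertible. Its support is a finite
subgroup of $G$, and its graded modules are free. We call $D$
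\emph{split} if, without the grading, it is a product of full matrix
algebras over $k$. We then write
$D=\prod_{\alpha\in\Irr(D)}\End(U_\alpha)$, where the $U_\alpha$ are
the simple ungraded modules. Over an algebraically closed field, the
split graded division algebras are the twisted group algebras of the
finite subgroups of $G$ whose order is non-zero in $k$.

For a morphism $\theta:M\to N$ of ungraded bimodules between graded
bimodules, define
$$\theta^\flat(x)=\sum_{g\in G}\theta(x_g)_g .$$
Comparing homogeneous components shows that $\theta^\flat$ is a
bimodule morphism. Thus $\flat$ is a linear projection onto the degree
preserving morphisms. If $\psi$ preserves degrees, and tensor products
are graded by $\deg(x\otimes y)=\deg x\deg y$, then
\begin{equation}\label{flat}
(\psi\theta)^\flat=\psi\theta^\flat,\quad
(\theta\psi)^\flat=\theta^\flat\psi,\quad
(\theta\otimes1)^\flat=\theta^\flat\otimes1,\quad
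(1\otimes\theta)^\flat=1\otimes\theta^\flat .
\end{equation}

Let $D,D'$ be split graded division algebras with supports $H,H'$, and
let $E=D\otimes D'^{\,\rm op}$. The algebra $E$ is semisimple. Its
simple modules are the bimodules $\Hom(U_\beta,U_\alpha)$, with
$\alpha\in\Irr(D)$ and $\beta\in\Irr(D')$, and their endomorphisms are
scalars. For $g\in G$ consider the subalgebra
$$\Lambda_g=\bigoplus_{a\in H,\ b\in H',\ agb=g}D_a\otimes D'_b$$
of $E$. If $k$ is algebraically closed, this is a twisted group algebra
of $H\cap gH'g^{-1}$. The next result is the usual description of
bimodules by double cosets; compare \cite{ostrik,ssy,hs}.

\begin{proposition}\label{bimodules}
{\rm(1)} Every graded $(D,D')$-bimodule is a direct sum of simple
graded bimodules, each supported on one double coset $HgH'$.

{\rm(2)} The functor $M\mapsto M_g$ is an equivalence from the graded
bimodules supported on $HgH'$ to the $\Lambda_g$-modules, with inverse
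$W\mapsto E\otimes_{\Lambda_g}W$. In particular $\Lambda_g$ is
semisimple.

{\rm(3)} The multiplicity of $\Hom(U_\beta,U_\alpha)$ in
$E\otimes_{\Lambda_g}W$ is
\begin{equation}\label{mult}
\dim\Hom_{\Lambda_g}\big(W,\Hom(U_\beta,U_\alpha)\big).
\end{equation}
\end{proposition}

\begin{proof}
(1) There is a bimodule projection $\theta$ onto any graded
sub-bimodule, and by (\ref{flat}) $\theta^\flat$ is again such a
projection. The components with degrees in one double coset span a
sub-bimodule.

(2) For $l\in HgH'$ write $l=agb$ with $a\in H$, $b\in H'$, and choose
a non-zero $u_l=x\otimes y\in D_a\otimes D'_b$. Then $u_l$ is
invertible and $E=\bigoplus_lu_l\Lambda_g$. We grade
$E\otimes_{\Lambda_g}W$ by placing $u_l\otimes W$ in degree $l$; its
component of degree $g$ is $W$. For a graded $M$, the element $u_l$
maps $M_g$ bijectively onto $M_l$. So $E\otimes_{\Lambda_g}M_g\to M$ is
an isomorphism if $M$ is supported on $HgH'$.

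(3) This is the adjunction between induction and restriction.
\end{proof}

\begin{definition}
A \emph{link} from $D$ to $D'$ is a simple graded bimodule $M$ for
which all the numbers (\ref{mult}) are at most $1$. We denote by $R(M)$
the set of pairs $(\alpha,\beta)$ for which (\ref{mult}) equals $1$.
\end{definition}

Thus a link is given by a double coset $HgH'$ and a simple
$\Lambda_g$-module that passes a numerical test.

\section{Species and gluings}\label{secspecies}

The following is a graded, multiplicity-free version of Gabriel's
notion of a species.

\begin{definition}
A \emph{species} $\D$ consists of split graded division algebras
$D_1,\ldots,D_r$ and a finite family of links, each from some $D_i$ to
some $D_j$ with $j\ne i$. The sets $R(M)$ are required to be pairwise
disjoint, and their union to be a strict partial order $<$ on
$X=\coprod_i\Irr(D_i)$.
\end{definition}

Let $H_i$ be the support of $D_i$ and $f_i$ its identity. Put
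$D=\prod_iD_i$, let $N$ be the direct sum of the links, and let
$N_{ij}=f_iNf_j$. The links are pairwise non-isomorphic $D$-bimodules,
so they are the only simple graded sub-bimodules of $N$. For each
species we fix an identification of ungraded bimodules
\begin{equation}\label{ident}
N=\bigoplus_{\alpha<\beta}\Hom(U_\beta,U_\alpha).
\end{equation}
Let $X_1$ be the set of pairs $\alpha<\beta$, and $X_2$ the set of
chains $\alpha<\beta<\gamma$.

By (\ref{ident}), the bimodule endomorphisms of $N$ are the functions
$t:X_1\to k$. Such a $t$ preserves degrees if and only if it is
constant on each $R(M)$, because the eigenspaces of a degree preserving
endomorphism are graded sub-bimodules. Let $T_0$ be the group of
$k^*$-valued functions with this property.

Likewise, the bimodule morphisms $N\otimes_DN\to N$ are the functions
$\mu:X_2\to k$, where $\mu$ corresponds to the product
$$x*_\mu y=\mu(\alpha,\beta,\gamma)\,xy\qquad
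\big(x\in\Hom(U_\beta,U_\alpha),\ y\in\Hom(U_\gamma,U_\beta)\big).$$
So $\flat$ is a linear projection of $k^{X_2}$. Its matrix is computed
from the species by choosing $x,y$ as above with $xy\ne0$ in the formula
\begin{equation}\label{formula}
\mu^\flat(\alpha,\beta,\gamma)\,xy=\sum_{g,h\in G}(x_g*_\mu y_h)_{gh}.
\end{equation}
For $t:X_1\to k^*$ put
$\partial t(\alpha,\beta,\gamma)
=t(\alpha,\beta)t(\beta,\gamma)t(\alpha,\gamma)^{-1}$.

\begin{definition}
A \emph{gluing} of $\D$ is a function of the form $\mu=\partial t$ that
satisfies the linear equations $\mu^\flat=\mu$. The group
$\partial T_0$ acts on the gluings by multiplication, and $\Sigma(\D)$
is the set of orbits. For a gluing $\mu$, we denote by $B(\D,\mu)$ the
space $D\oplus N$ with the multiplication given by that of $D$, the
bimodule structure of $N$, and $*_\mu$.
\end{definition}

If $\mu=\partial t$, then $t(x*_\mu y)=t(x)t(y)$. Hence
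${\rm id}\oplus t$ is an isomorphism from $B(\D,\mu)$ onto $M(X,U)$.
Thus $B(\D,\mu)$ is a graded structural matrix algebra with radical
$N$.

\begin{definition}
An \emph{isomorphism of species} $\D\to\D'$ is a pair
$(\theta,\sigma)$, where $\sigma\in G^r$ and $\theta$ is the direct sum
of an algebra isomorphism $D\to D'$ and a compatible bimodule
isomorphism $N\to N'$, such that:
\begin{enumerate}
\item $\theta(f_i)=f'_{\tau(i)}$ for a bijection $\tau$ of the index sets;
\item $\theta$ sends the elements of degree $h$ of $f_i(D\oplus N)f_j$
to elements of degree $\sigma_i^{-1}h\sigma_j$.
\end{enumerate}
\end{definition}

Isomorphisms compose in the obvious way, so we have a group $\Aut(\D)$.
Let $\theta\mu$ be the function defined by
$\theta(x)*_{\theta\mu}\theta(y)=\theta(x*_\mu y)$.

\begin{lemma}\label{transport}
The map $\mu\mapsto\theta\mu$ sends gluings to gluings, and induces a
bijection $\Sigma(\D)\to\Sigma(\D')$.
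\end{lemma}

\begin{proof}
By the Skolem--Noether theorem and Schur's lemma, there are a poset
isomorphism $\alpha\mapsto\alpha'$, linear isomorphisms
$Q_\alpha:U_\alpha\to U'_{\alpha'}$ and $s:X_1\to k^*$ such that
$\theta(x)=s(\alpha,\beta)Q_\alpha xQ_\beta^{-1}$ on
$\Hom(U_\beta,U_\alpha)$. Identifying the two posets, we get
$\theta\mu=\mu/\partial s$. If $*_\mu$ preserves degrees, so does
$*_{\theta\mu}$, since the middle factors $\sigma_j$ cancel. Finally,
$\theta$ sends links to links, so $T_0$ corresponds to $T'_0$.
\end{proof}

\section{Graded flags and the gradings they induce}\label{secflags}

\begin{definition}
A \emph{graded flag} over $B=B(\D,\mu)$ is a graded right module
$\F=\bigoplus_{p=1}^sv_pB$, where $v_pB$ is a copy of $f_{i(p)}B$ whose
generator $v_p$ is given a degree $g_p\in G$, and where every
$i\in\{1,\ldots,r\}$ occurs among the $i(p)$. Its \emph{type} is
$\kappa=(\kappa_1,\ldots,\kappa_r)$, where $\kappa_i$ is the multiset
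of the cosets $g_pH_i$ with $i(p)=i$.
\end{definition}

We write $\END(\F)$ for $\End_B(\F)$ with its natural grading. It is
the algebra of matrices $(b_{pq})$ with $b_{pq}\in f_{i(p)}Bf_{i(q)}$,
and an entry of degree $h$ in position $(p,q)$ has degree
$g_phg_q^{-1}$. Without the grading,
\begin{equation}\label{shape}
\END(\F)\simeq M(X,\widetilde U),\qquad
\dim\widetilde U_\alpha=|\kappa_i|\dim U_\alpha\quad(\alpha\in\Irr(D_i)).
\end{equation}
Flags of the same type are isomorphic, since we may reorder the $v_p$
and multiply $v_p$ by a non-zero homogeneous element of $D_{i(p)}$.

If $B$ is the trivially graded incidence algebra of $\C$, then the
spaces $V_\alpha=\F f_\alpha$, with the injections given by right
multiplication by the matrix units, form a graded flag in the sense of
\cite{bd}.

\begin{lemma}\label{corner}
Let $A$ be a graded structural matrix algebra, and let $f,f'$ be
primitive idempotents of $A_e$.

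{\rm(1)} $fAf$ is a split graded division algebra.

{\rm(2)} If $fAf'Af\ne0$, there are homogeneous $u\in fAf'$ and
$w\in f'Af$ with $uw=f$ and $wu=f'$.
\end{lemma}

\begin{proof}
(1) By (F2) we may assume that $f=1$ and $A=M(X,U)$, with $A_e$ local.
A homogeneous element is then nilpotent or invertible, because one of
its positive powers is zero or lies in $A_e$. Products with a
non-invertible factor are non-invertible, so the nilpotent homogeneous
elements span a graded ideal $I$. The image of $I$ in
$\End(U_\alpha)$ is an ideal spanned by matrices of trace zero, hence
is zero. Thus $I\subseteq J$, and $A/I$ is a graded division algebra.

Suppose that $I\ne0$, and let $I'$ be its last non-zero power. This is
a graded left $A/I$-module, so it is free. However, for $\alpha$
maximal in $X$ we have
$\varepsilon_\alpha I'\subseteq\varepsilon_\alpha J=0$ and
$\varepsilon_\alpha\notin I$, a contradiction. So $A$ is a graded
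division algebra.

Choose a linear form $\lambda$ on $A$ with $\lambda(1)=1$ and
$\lambda(A_g)=0$ for $g\ne e$. If $x_g\ne0$, then
$\lambda(x_g^{-1}x)=1$, so the form $(y,x)\mapsto\lambda(yx)$ is
non-degenerate. A Frobenius structural matrix algebra is semisimple by
\cite{dip}; we include the short argument. Suppose that $\alpha<\beta$.
There is $x\in A$ with $\lambda(Jx)=0$ and
$\lambda(\varepsilon_\beta x)\ne0$. As $Jx$ is a left ideal,
non-degeneracy gives $Jx=0$. But $\varepsilon_\beta x\ne0$ implies
$\Hom(U_\beta,U_\alpha)x\ne0$, a contradiction. Hence $A=S$.

(2) There are homogeneous $u\in fAf'$ and $w\in f'Af$ with $uw\ne0$. By
(1) we can modify $w$ so that $uw=f$. Then $wu$ is a non-zero
homogeneous idempotent of $f'Af'$, so it equals $f'$.
\end{proof}

\begin{theorem}\label{structure}
A structural matrix algebra $A$ with any $G$-grading is isomorphic, as
a graded algebra, to $\END(\F)$ for a graded flag $\F$ over some
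$B(\D,\mu)$. In particular, the radical of $A$ is graded and has a
graded complementary subalgebra.
\end{theorem}

\begin{proof}
Let $E_1,\ldots,E_s$ be a complete set of orthogonal primitive
idempotents of $A_e$. By Lemma \ref{corner}(2), the relation
$E_pAE_qAE_p\ne0$ is an equivalence. Choose representatives
$f_1,\ldots,f_r$ of its classes, let $f$ be their sum, and put
$$B=fAf=D\oplus N,\qquad D=\bigoplus_if_iAf_i,\qquad
N=\bigoplus_{i\ne j}f_iAf_j.$$
For $i\ne j$, the space $f_iAf_j$ generates an ideal of square zero.
Since $D$ is semisimple, it follows that $N$ is the radical of $B$. By
(F1) and (F2), there is an isomorphism $B\to M(X,U)$ carrying $D$ onto
the diagonal. We may therefore take the $U_\alpha$ to be the simple
$D$-modules, and the isomorphism to be the identity on $D$.

It follows that $N$ is multiplicity-free, with constituents indexed by
the pairs $\alpha<\beta$. By Proposition \ref{bimodules} it is a direct
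sum of links, which together with the algebras $D_i=f_iAf_i$ form a
species $\D$. In terms of (\ref{ident}), our isomorphism restricts on
$N$ to some $t:X_1\to k^*$. So the multiplication of $N$ is
$*_{\partial t}$. It preserves degrees, and thus $B=B(\D,\partial t)$.

Let $f_{i(p)}$ be the representative of $E_p$. Choose homogeneous
$u_p\in E_pAf_{i(p)}$ and $w_p\in f_{i(p)}AE_p$ as in Lemma
\ref{corner}(2), and let $\F$ be the flag with $g_p=\deg u_p$. Then
$(b_{pq})\mapsto\sum u_pb_{pq}w_q$ is a graded isomorphism
$\END(\F)\to A$. The matrices with entries in $N$ form the radical of
$\END(\F)$, and those with entries in $D$ form a graded complement.
\end{proof}

\section{Isomorphisms between the induced gradings}\label{seciso}

An isomorphism of species satisfies
$H'_{\tau(i)}=\sigma_i^{-1}H_i\sigma_i$. Hence it sends a type $\kappa$
to the type $\kappa'$ defined by $\kappa'_{\tau(i)}=\kappa_i\sigma_i$.

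\begin{theorem}\label{iso}
Let $\F$ and $\F'$ be graded flags of types $\kappa$ and $\kappa'$ over
$B=B(\D,\mu)$ and $B'=B(\D',\mu')$. The following are equivalent.

{\rm(1)} $\END(\F)\simeq\END(\F')$ as graded algebras.

{\rm(2)} Some isomorphism $\D\to\D'$ sends $\mu$ to $\mu'$ and $\kappa$
to $\kappa'$.
\end{theorem}

\begin{proof}
(2)$\Rightarrow$(1) Replacing $\F'$ by a flag of the same type, we may
assume that $i'(p)=\tau(i(p))$ and $g'_p=g_p\sigma_{i(p)}$. The map
$\theta:B\to B'$ is an algebra isomorphism, and applying it to all
matrix entries preserves degrees.

(1)$\Rightarrow$(2) Let $\varphi:A\to A'$ be a graded isomorphism
between the two algebras. Let $E_p\in A$ be the projection onto $v_pB$.
Since $E_pA_eE_p$ is a division algebra, the $E_p$ form a complete set
of orthogonal primitive idempotents of $A_e$. By (F3), after reordering
and conjugating by a unit of $A'_e$, we have $\varphi(E_p)=E'_p$ for
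all $p$.

For $i\ne j$ we have $N_{ij}N_{ji}\subseteq N\cap D_i=0$. So
$i(p)=i(q)$ if and only if $E_pAE_qAE_p\ne0$, and therefore
$i'(p)=\tau(i(p))$ for a bijection $\tau$. For each $i$ choose $p_i$
with $i(p_i)=i$. The corner of $A$ at $\sum_iE_{p_i}$ is $B$, so
$\varphi$ restricts to an algebra isomorphism $\theta:B\to B'$ with
$\theta(f_i)=f'_{\tau(i)}$. In particular $\theta(D)=D'$ and
$\theta(N)=N'$. It sends degree $h$ in $f_iBf_j$ to the degree $h'$
given by
$$g_{p_i}hg_{p_j}^{-1}=g'_{p_i}h'(g'_{p_j})^{-1}.$$
Thus $(\theta,\sigma)$, with $\sigma_i=g_{p_i}^{-1}g'_{p_i}$, is an
isomorphism of species, and $\theta\mu=\mu'$. If $i(p)=i$, comparing
the supports of $E_pAE_{p_i}$ and $E'_pA'E'_{p_i}$ gives
$g_pH_ig_{p_i}^{-1}=g'_pH'_{\tau(i)}(g'_{p_i})^{-1}$. This says that
$g_pH_i\sigma_i=g'_pH'_{\tau(i)}$, so $\kappa$ is sent to $\kappa'$.
\end{proof}

\section{Classification of all gradings}\label{secmain}

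For a species $\D$, let $K_\rho(\D)$ be the set of families
$\kappa=(\kappa_i)$, with $\kappa_i$ a non-empty finite multiset in
$G/H_i$, that satisfy the following condition: $X$, weighted by
$|\kappa_i|\dim U_\alpha$ for $\alpha\in\Irr(D_i)$, is isomorphic to
$\C$, weighted by the $m_\alpha$.

\begin{theorem}\label{main}
Let $k$ be any field, $G$ any group and $\rho$ any preorder on
$\{1,\ldots,n\}$. Sending $(\mu,\kappa)$ to $\END(\F)$, where $\F$ is a
flag of type $\kappa$ over $B(\D,\mu)$, gives a bijection from
$$\coprod_{\D}\big(\Sigma(\D)\times K_\rho(\D)\big)/\Aut(\D)$$
to the set of isomorphism types of $G$-gradings on $M(\rho,k)$. Here
$\D$ runs over representatives of the isomorphism classes of species.
\end{theorem}

\begin{proof}
By (\ref{shape}) and (F1), the algebra $\END(\F)$ is isomorphic to
$M(\rho,k)$ if and only if $\kappa\in K_\rho(\D)$. By Theorems
\ref{structure} and \ref{iso} and Lemma \ref{transport}, the
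isomorphism types correspond to the $\Aut(\D)$-orbits of pairs
$(\mu,\kappa)$, with $\mu$ a gluing of one of the representatives $\D$.
An element $t\in T_0$ gives the automorphism
$({\rm id}\oplus t,(e,\ldots,e))$ of $\D$, which fixes $\kappa$ and
sends $\mu$ to $\mu/\partial t$. So $\mu$ may be replaced by its class
in $\Sigma(\D)$.
\end{proof}

\begin{example}
Suppose that all $D_i$ equal $k$. A link is then a copy of $k$ in some
degree $u(\alpha,\beta)$. By (\ref{formula}), a gluing exists if and
only if $u(\alpha,\beta)u(\beta,\gamma)=u(\alpha,\gamma)$ on all
chains. In that case $\Sigma(\D)$ is a point, as $T_0=(k^*)^{X_1}$.
These species give exactly the gradings isomorphic to good ones. If $G$
is torsion-free, there are no other species.

Now let $X=\C$ and $u=e$. For an automorphism of $\D$, the family
$\sigma$ is any family that is constant on the $q$ connected components
of $\C$. The corresponding term in Theorem \ref{main} is thus the set
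of orbits of $\Aut_0(\C)\ltimes G^q$ on the families of multisets of
sizes $m_\alpha$ in $G$. This is \cite[Theorem 7.1]{bd}.
\end{example}

\begin{example}
Let $k=\mathbb C$. A species with $r=2$ and one link has $X_2$ empty,
so it has exactly one gluing.

(1) Let $H'\subseteq H$ be finite subgroups of $G$. The bimodule $kH$
is a link from $kH'$ to $kH$ if and only if every irreducible
representation of $H$ has multiplicity-free restriction to $H'$, that
is, $(H,H')$ is a strong Gelfand pair. For $S_{l-1}\subset S_l$ we get
an $S_l$-grading on a structural matrix algebra whose poset consists of
two consecutive levels of Young's lattice.

(2) The group algebra of the binary icosahedral group is
$D_1\times D_2$, where $D_1=kA_5$ and $D_2$ is a twisted group algebra
of $A_5$. The natural two-dimensional representation $W$ is a simple
$\Lambda_e$-module. By McKay's observation \cite{mckay}, the numbers
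(\ref{mult}) describe the adjacency in the affine Dynkin diagram
$\widetilde E_8$. We get an $A_5$-grading on a structural matrix
subalgebra of $M_{30}(k)$, with minimal blocks of sizes $1,3,3,4,5$ and
maximal blocks of sizes $2,2,4,6$. It is not isomorphic to a good
grading, although the poset is a tree without non-trivial automorphisms
and one of the blocks has size $1$.
\end{example}

\section{The set of gluings}\label{secgluings}

Suppose first that $X$ has a greatest element $\omega$, say
$\omega\in\Irr(D_r)$. Since $\Irr(D_r)$ is an antichain,
$D_r=\End(U_\omega)$. Put $V_i=N_{ir}$ for $i<r$, and $V_r=D_r$. In
this case no equations have to be solved.

\begin{proposition}\label{top}
If $X$ has a greatest element, then $|\Sigma(\D)|\le1$. A gluing exists
if and only if, for all $i,j$, each link of $\D$ from $D_i$ to $D_j$
embeds as a graded bimodule in $\Hom_{D_r}(V_j,V_i)$. Moreover, if $\C$
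has a greatest element, every grading on $M(\rho,k)$ is isomorphic to
the restriction of a grading on $M_n(k)$.
\end{proposition}

\begin{proof}
Let $V=\bigoplus_iV_i=\bigoplus_\alpha\Hom(U_\omega,U_\alpha)$. The
graded algebra $Q=\End_{D_r}(V)$ equals
$\End(\bigoplus_\alpha U_\alpha)$, so it is a multiplicity-free
$D$-bimodule.

For a gluing $\mu$, the left $B(\D,\mu)$-module $V=B(\D,\mu)f_r$ is
faithful. This gives a graded embedding $\lambda_\mu:B(\D,\mu)\to Q$,
which is the identity on $D$ and embeds the links as stated. Its image
is $M(X,U)$, the only sub-bimodule of $Q$ isomorphic to $D\oplus N$. If
$\mu'$ is another gluing, then $\lambda_{\mu'}^{-1}\lambda_\mu$
restricts on $N$ to some $t\in T_0$, and $\mu=\mu'\,\partial t$.

Conversely, embeddings of the links add up to a degree preserving
bimodule isomorphism from $N$ onto the radical of
$M(X,U)\subseteq Q$. It is given by some $t:X_1\to k^*$. The product of
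$Q$ pulls back to $*_{\partial t}$, so $\partial t$ is a gluing.

The last assertion follows from the graded embedding
$\END(\F)\subseteq\End_{D_r}(\F f_r)$, which under (\ref{shape}) is the
inclusion of $M(X,\widetilde U)$ in the full matrix algebra.
\end{proof}

The next theorem was proved in \cite{hs} for partial orders in
characteristic zero. We use a tangent space argument of the kind that
is usual in rigidity theorems. In characteristic $p$ the map $\partial$
may be inseparable, and we deal with this by lifting the species to the
Witt vectors.

\begin{theorem}\label{finite}
If $k$ is algebraically closed, then $\Sigma(\D)$ is finite for every
species $\D$.
\end{theorem}

\begin{proof}
Let $\mathcal O=k$ in characteristic zero, and let $\mathcal O$ be the
ring of Witt vectors of $k$ in characteristic $p>0$. Let $F$ be the
field of fractions of $\mathcal O$.

We first lift $\D$ to $\mathcal O$ in characteristic $p$. Consider an
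$\mathcal O$-algebra, free of finite rank, whose reduction is a product
of matrix algebras over $k$. Since $\mathcal O$ is complete, matrix
units lift, so the algebra is the corresponding product of matrix
algebras over $\mathcal O$. Hence modules over the reduction lift to
projective modules, and isomorphisms between them lift as well.

Each $D_i$ is a twisted group algebra. Applying the Teichm\"uller
homomorphism $k^*\to\mathcal O^*$ to its cocycle gives a graded lift
$\widehat D_i$. Write a link as $M=E\otimes_{\Lambda_g}W$, and define
$\widehat E$ and $\widehat\Lambda_g$ from the $\widehat D_i$ by the
same formulas as $E$ and $\Lambda_g$. The preceding paragraph applies
to $\widehat D_i$, to $\widehat E$ and, by Proposition
\ref{bimodules}(2), to $\widehat\Lambda_g$. So $W$ lifts to a module
$\widehat W$, and
$\widehat M=\widehat E\otimes_{\widehat\Lambda_g}\widehat W$ is a
graded lift of $M$. Its degree preserving endomorphisms form the ring
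$\End_{\widehat\Lambda_g}(\widehat W)=\mathcal O$. The identification
(\ref{ident}) lifts too.

Thus, in any characteristic, $\flat$ is defined on $\mathcal O^{X_1}$
and $\mathcal O^{X_2}$ and commutes with reduction to $k$. We extend it
$F$-linearly. For every $\xi\in F^{X_1}$, the function $\xi^\flat$ is
constant on each $R(M)$. Put
$$d\xi(\alpha,\beta,\gamma)
=\xi(\alpha,\beta)+\xi(\beta,\gamma)-\xi(\alpha,\gamma).$$
For $\nu\in F^{X_2}$, the pointwise product $\nu\cdot d\xi$ is the
bimodule morphism $\nu(\xi\otimes1)+\nu(1\otimes\xi)-\xi\nu$. By
(\ref{flat}),
\begin{equation}\label{key}
(\nu\cdot d\xi)^\flat=\nu\cdot d(\xi^\flat)
\qquad\text{whenever }\nu^\flat=\nu .
\end{equation}
This does not require $*_\nu$ to be associative.

Let $P=\partial((k^*)^{X_1})$ and $P_0=\partial T_0$. These are subtori
of $(k^*)^{X_2}$. The cocharacter lattice of $P$ is
$L=d(\mathbb Q^{X_1})\cap\Z^{X_2}$. That of $P_0$, say $L_0$, is
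obtained in the same way from the functions constant on each $R(M)$.
Both are direct summands of $\Z^{X_2}$, and the Lie algebras of the two
tori are $L\otimes k$ and $L_0\otimes k$.

The gluings form a closed subvariety $Y$ of $P$, stable under $P_0$. A
tangent vector to $Y$ at $\mu$ has the form $\mu\cdot\phi$, with
$\phi\in L\otimes k$ and $(\mu\cdot\phi)^\flat=\mu\cdot\phi$. Lift
$\phi$ to $L\otimes\mathcal O$, and write the lift as $d\xi$ with
$\xi\in F^{X_1}$. Lift $\mu$ arbitrarily to $\mathcal O^{X_2}$ and
apply $\flat$. The result is a lift $\nu=\nu^\flat$ of $\mu$, and its
values are units. By (\ref{key}),
$$d(\xi^\flat)=\nu^{-1}\cdot(\nu\cdot d\xi)^\flat .$$
The right side lies in $\mathcal O^{X_2}$ and reduces to $\phi$. The
left side lies in $L_0\otimes F$. So both lie in
$L_0\otimes\mathcal O$, and $\phi\in L_0\otimes k$.

Hence $\dim Y\le\dim P_0$. Every coset of $P_0$ contained in $Y$ is
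therefore an irreducible component of $Y$, and there are finitely many
components.
\end{proof}

Two gradings, possibly by different groups, are called equivalent if an
algebra automorphism sends the non-zero homogeneous components of one
onto those of the other.

\begin{corollary}
Let $k$ be algebraically closed. For a finite set $\Omega\subseteq G$,
there are finitely many isomorphism types of $G$-gradings on
$M(\rho,k)$ with support in $\Omega$. Moreover, $M(\rho,k)$ has
finitely many group gradings up to equivalence.
\end{corollary}

\begin{proof}
In the proof of Theorem \ref{structure}, the support of $B$ and the
elements $g_p$ lie in $\Omega$, and $s\le n$. The group $H^2(H,k^*)$ is
finite for every finite group $H$. Together with Proposition
\ref{bimodules}, this leaves finitely many species and types, and
Theorem \ref{finite} gives the first assertion.

Any group grading on $A=M(\rho,k)$ is equivalent to a grading by its
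universal group. This group is generated by the support, with the
relations $gh=l$ for $0\ne A_gA_h\subseteq A_l$. There are finitely
many such presentations on at most $\dim A$ generators, so the second
assertion follows from the first.
\end{proof}

One might hope that the gluings always form a coset of a group, so that
$\Sigma(\D)$ could be computed by cohomology. This is false.

\begin{proposition}\label{colour}
Let $G=A_4$, and assume that $k$ contains a primitive cube root of
unity $\zeta$. To every connected bipartite graph $\Delta$ with at
least one edge one can associate an explicit species $\D$ such that
$3|\Sigma(\D)|$ is the number of proper $3$-colourings of $\Delta$. If
$\Delta$ is a single edge, the gluings do not form a coset of a
subgroup of $(k^*)^{X_2}$.
\end{proposition}

\begin{proof}
Choose distinct elements $a,c$ of order $3$ with the same image modulo
the Klein subgroup, and put $b=ac$. Then $a,b,c$ generate three
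distinct subgroups of order $3$. Moreover
$b^{-1}\notin\langle a\rangle\langle c\rangle$. Indeed, the elements of
this set with the same image as $b^{-1}=c^2a^2$ are $a$, $c$ and
$a^2c^2$, and $a,c$ do not commute.

Let $y$ and $z$ denote vertices in the first and second part of
$\Delta$. Add an index $0$, and take $D_0=k\langle a\rangle$,
$D_y=k\langle b\rangle$ and $D_z=k\langle c\rangle$. The links are the
free bimodules $D_i\otimes D_j$, with $1\otimes1$ in degree $e$, for
all pairs $(0,y)$ and $(0,z)$ and all edges $(y,z)$. Each $\Irr(D_i)$
is $\Z/3$, with the chosen generator acting on $U_\alpha$ by
$\zeta^\alpha$. For (\ref{ident}) we use the bases
$\varepsilon_\alpha\otimes\varepsilon_\beta$. The set $X_2$ consists of
one copy of $(\Z/3)^3$ for each edge.

For an edge $(y,z)$, the bimodule $N_{0y}\otimes_{D_y}N_{yz}$ is free
on the elements $1\otimes b^j\otimes1$, of degrees $b^j$. A degree
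preserving morphism to $N_{0z}$ sends these, for $j=0,1,2$, to an
arbitrary multiple of $1\otimes1$, an arbitrary multiple of
$a\otimes c$, and $0$. Since
$\varepsilon_\beta=\frac13\sum_j\zeta^{-\beta j}b^j$, the solutions of
$\mu^\flat=\mu$ over this edge are
$$\mu(\alpha,\beta,\gamma)=\phi(\alpha-\beta+\gamma),\qquad
\phi(l)=u+v\zeta^l,\quad u,v\in k.$$
If $\mu=\partial t$, the alternating product of $\mu$ over the cube
$\{l,l+1\}\times\{0,-1\}\times\{0,1\}$ is $1$. This means that
$\phi(l)\phi(l+2)^3=\phi(l+1)^3\phi(l+3)$, so $\phi^3$ is constant.
Expanding $\phi^3$ gives $uv=0$.

The group $\partial T_0$ consists of all $k^*$-valued functions that
are constant over each edge. So each class of gluings has a unique
representative which over each edge equals
$\zeta^{\eta_{yz}(\alpha-\beta+\gamma)}$, with $\eta_{yz}\in\{0,1\}$.
It remains to decide which families $\eta$ occur.

The factor $\zeta^{\eta_{yz}(\gamma-\beta)}$ can be absorbed in
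$t(\beta,\gamma)$. Suppose that $\zeta^{\eta_{yz}\alpha}=\partial t$.
For a vertex $w$ of $\Delta$ put $r_w=t(1,0_w)/t(0,0_w)$, where $0_w$
is the zero of $\Irr(D_w)$ and the first arguments lie in $\Irr(D_0)$.
Then $\zeta^{\eta_{yz}}=r_y/r_z$. As $\Delta$ is connected, we get
$\eta_{yz}=n_y-n_z$ for some $n_w\in\Z/3$, unique up to a common
translation. Conversely, given such $n_w$, take
$t(\alpha,\beta)=\zeta^{n_w\alpha}$ on the link from $D_0$ to $D_w$,
and $t=1$ on the other links.

The condition $n_y-n_z\in\{0,1\}$ says exactly that $y\mapsto n_y$,
$z\mapsto n_z+2$ is a proper colouring. This proves the first
assertion. For a single edge, the gluings are the non-zero multiples of
$1$ and of $\chi=\zeta^{\alpha-\beta+\gamma}$, and $\chi^2$ is not
among them.
\end{proof}

Counting the proper $3$-colourings of a bipartite graph is
$\#P$-complete \cite{linial}, so computing $|\Sigma(\D)|$ is
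$\#P$-hard. If $\Delta$ has no non-trivial automorphisms, distinct
classes of gluings give non-isomorphic graded algebras $B(\D,\mu)$.
Indeed, by (F3) a graded isomorphism can be assumed to permute the
$f_i$, and then it fixes them. Moreover $\eta_{yz}=0$ if and only if
$(N_{0y})_e(N_{yz})_e\ne0$.

\section{Classification of gradings by abelian groups}\label{secabelian}

Let $G$ be abelian and $k$ arbitrary. As supports are finite, there is
no loss in assuming that $G$ is finitely generated. We use the standard
duality between gradings and actions, see \cite[Chapter 1]{ek}.

Let $\GG(K)=\Hom(G,K^*)$, where $K$ runs over the connected commutative
$k$-algebras, of any dimension. For a vector space $V$, we call a map
$\GG(K)^l\to V\otimes K$ \emph{regular} if it is natural in $K$. The
group algebra $k[G^l]$ is a finite product of Laurent polynomial rings
over local Artinian algebras. These factors are connected and have
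trivial Picard group. By Yoneda's lemma, regular maps are the same as
elements of $V\otimes k[G^l]$. A $G$-grading on $V$ is the same as a
regular linear action of $\GG$, with $x$ acting on $V_g$ by $x(g)$.
Algebra gradings correspond to actions by automorphisms.

Let $G_0$ be the finite subgroup consisting of those $g\in G$ of finite
order $l$ for which $k$ has a primitive $l$-th root of unity. Put
$\Gamma=\Hom(G_0,k^*)$. Since $K$ is connected, restriction gives a
natural homomorphism $\GG(K)\to\Gamma$, and it is onto when $K$ is an
algebraic closure of $k$. Given a homomorphism
$\pi:\Gamma\to\Aut_0(\C)$, we write $x\alpha$ for the resulting action
of $x\in\GG(K)$ on $\C$.

\begin{definition}
A \emph{$\pi$-cocycle} $(a,c)$ is a family of units $a_{\alpha\beta}$
of $k[G]$, for $\alpha\le\beta$, and units $c_\alpha$ of $k[G^2]$, for
$\alpha\in\C$, such that
\begin{align}
a_{\alpha\beta}(x)\,a_{\beta\gamma}(x)&=a_{\alpha\gamma}(x),\label{c1}\\
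c_{z\alpha}(x,y)\,c_\alpha(xy,z)&=c_\alpha(x,yz)\,c_\alpha(y,z),\label{c2}\\
a_{y\alpha,y\beta}(x)\,a_{\alpha\beta}(y)\,c_\alpha(x,y)
&=a_{\alpha\beta}(xy)\,c_\beta(x,y).\label{c3}
\end{align}
A \emph{$c$-module} is a family of finite dimensional spaces
$U_\alpha$, possibly zero, with regular isomorphisms
$P_\alpha(x):U_\alpha\otimes K\to U_{x\alpha}\otimes K$ such that
\begin{equation}\label{c4}
P_{y\alpha}(x)P_\alpha(y)=c_\alpha(x,y)P_\alpha(xy).
\end{equation}
\end{definition}

The $\pi$-cocycles form an abelian group. An element $g\in G$ twists a
$c$-module by replacing $P_\alpha(x)$ with $x(g)P_\alpha(x)$.

\begin{lemma}\label{cmodules}
Every $c$-module is a direct sum of simple ones, each supported on one
$\Gamma$-orbit in $\C$. Every orbit $O$ supports a simple $c$-module,
and $G$ acts transitively on the isomorphism types of such modules. In
particular, $\dim U_\alpha$ has the same value $d_O$ for all of them
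and all $\alpha\in O$.
\end{lemma}

\begin{proof}
A $c$-module is the direct sum of its restrictions to the orbits, and
$\dim U_\alpha$ is constant on each orbit. For $c$-modules $U,U'$, the
formula $\phi\mapsto P'(x)\phi P(x)^{-1}$ defines a regular linear
action on $\bigoplus_\alpha\Hom(U_\alpha,U'_\alpha)$, because the
factors $c$ cancel. So this space is graded, and its component of
degree $g$ consists of the morphisms from the $g$-twist of $U$ to $U'$.
The degree $e$ component of a linear projection onto a submodule is
again a projection onto it, which proves semisimplicity. If $U$ and
$U'$ are simple and supported on $O$, some component is non-zero, so
$U'$ is isomorphic to a twist of $U$.

For existence, let $V_\alpha=k[G]$ for $\alpha\in O$, and put
$(P_\alpha(x)v)(y)=c_\alpha(y,x)v(yx)$. These maps are invertible, and
(\ref{c2}) gives (\ref{c4}). Take $0\ne v\in V_\alpha$, and write
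$P(y)v=\sum_gy(g)v^g$, a finite sum with
$v^g\in\bigoplus_\beta V_\beta$. Compare the coefficients of $y(g)$ in
$P(x)P(y)v=c_\alpha(x,y)P(xy)v$. This shows that the span of the $v^g$
is stable under all $P(x)$. Its projections to the $V_\beta$ form a
non-zero finite dimensional $c$-module.
\end{proof}

Write $m_O$ for the common value of $m_\alpha$ on an orbit $O$. Let
$\mathcal E$ be the set of triples $(\pi,(a,c),\kappa)$, where $(a,c)$
is a $\pi$-cocycle such that $d_O$ divides $m_O$ for every $O$, and
$\kappa$ assigns to each $O$ a multiset of $m_O/d_O$ isomorphism types
of simple $c$-modules on $O$. By the lemma, $\kappa$ is a family of
multisets in transitive $G$-sets. It records the isomorphism type of a
$c$-module with $\dim U_\alpha=m_\alpha$.

Let $Z$ be the group of families $(\lambda_{\alpha\beta})_{\alpha\le\beta}$
in $k^*$ with
$\lambda_{\alpha\beta}\lambda_{\beta\gamma}=\lambda_{\alpha\gamma}$.
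The group
$$\mathcal W=\big((k[G]^*)^{\C}\times Z\big)\rtimes\Aut_0(\C)$$
acts on $\mathcal E$, where $k[G]^*$ is the group of units of $k[G]$.
The last factor acts by relabelling. A pair $(b,\lambda)$ fixes $\pi$,
and acts on cocycles and modules by
\begin{equation}\label{gauge}
\begin{gathered}
a'_{\alpha\beta}(x)=a_{\alpha\beta}(x)\,
\frac{\lambda_{x\alpha,x\beta}\,b_\beta(x)}{\lambda_{\alpha\beta}\,b_\alpha(x)},
\qquad
c'_\alpha(x,y)=c_\alpha(x,y)\,
\frac{b_{y\alpha}(x)\,b_\alpha(y)}{b_\alpha(xy)},\\
P'_\alpha(x)=b_\alpha(x)P_\alpha(x).
\end{gathered}
\end{equation}

\begin{theorem}\label{abelian}
For any field $k$ and any finitely generated abelian group $G$, the
isomorphism types of $G$-gradings on $M(\rho,k)$ are in bijection with
the orbits of $\mathcal W$ on $\mathcal E$. A triple corresponds to the
action
\begin{equation}\label{action}
x\cdot\phi=a_{\alpha\beta}(x)P_\alpha(x)\,\phi\,P_\beta(x)^{-1},
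\qquad\phi\in\Hom(U_\beta,U_\alpha),
\end{equation}
on $M(\C,U)$, where $(U,P)$ is the $c$-module described by $\kappa$.
\end{theorem}

\begin{proof}
By (\ref{c1}), formula (\ref{action}) defines algebra automorphisms. By
(\ref{c3}) and (\ref{c4}), it defines an action.

Conversely, let $A=M(\C,U)$ be graded. By Theorem \ref{structure} and
(F1), we may assume that $S$ and $J$ are graded. As $G$ is abelian, the
centre $C=k^{\C}$ of $S$ is graded. We claim that its support lies in
$G_0$. Let $0\ne v\in C_g$. Since $v$ is not nilpotent, $g$ has finite
order $l$. Subalgebras of a product of copies of $k$ are again such
products. Choose a primitive idempotent $f$ of $C_e$ with $fv\ne0$.
Then $(fv)^l=sf$ with $s\in k^*$, and $f,fv,\ldots,(fv)^{l-1}$ span a
subalgebra of $fC$ isomorphic to $k[T]/(T^l-s)$. So $T^l-s$ has $l$
distinct roots in $k$, which proves the claim.

Therefore $\GG$ permutes the $\varepsilon_\alpha$ through a
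homomorphism $\pi:\Gamma\to\Aut_0(\C)$. We apply the Skolem--Noether
theorem over each connected factor of $k[G]$, which is possible because
the Picard group of that factor is trivial. It gives regular
$P_\alpha(x)$ inducing the action on $S$. Bimodule automorphisms of
$\Hom(U_\beta,U_\alpha)\otimes K$ are scalars, so the action on $A$ has
the form (\ref{action}). The maps $P_{y\alpha}(x)P_\alpha(y)$ and
$P_\alpha(xy)$ induce the same conjugation, which gives (\ref{c4}) for
some $c$. Now (\ref{c1}) expresses multiplicativity, (\ref{c2})
associativity of composition, and (\ref{c3}) the action axiom. So every
grading comes from $\mathcal E$.

Next let $\varphi:A\to A'$ be a graded isomorphism between two of these
algebras. Its composite $\psi:S\to S'$ with the projection onto $S'$
preserves degrees. By (F1) there is $u\in1+J'$ with
$u\varphi(s)=\psi(s)u$ for all $s\in S$. Taking $s$ homogeneous, we see
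that the same holds for $u_e\in1+J'$. After conjugating by $u_e$, we
may thus assume that $\varphi(S)=S'$. After relabelling by an element
of $\Aut_0(\C)$, we then have
$$\varphi(\phi)=\lambda_{\alpha\beta}Q_\alpha\phi Q_\beta^{-1}$$
for some $\lambda\in Z$ and linear isomorphisms
$Q_\alpha:U_\alpha\to U'_\alpha$.

A map of this form commutes with the actions on the diagonals if and
only if $\pi=\pi'$ and
$P'_\alpha(x)=b_\alpha(x)Q_{x\alpha}P_\alpha(x)Q_\alpha^{-1}$ for some
$b_\alpha\in k[G]^*$. In that case $c'$ is as in (\ref{gauge}), and the
map commutes with the whole actions if and only if $a'$ is also as in
(\ref{gauge}). Hence two triples give isomorphic gradings exactly when
they lie in the same $\mathcal W$-orbit.
\end{proof}

\begin{example}
Let $k$ be algebraically closed, and let $G$ be finite abelian with
$|G|\ne0$ in $k$. Then $\Gamma$ is the character group of $G$, and
regular maps are arbitrary functions on powers of $\Gamma$. The
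$\pi$-cocycles are the equivariant $2$-cocycles of the order complex of
$\C$ whose component on the $2$-simplices is trivial. Modulo
(\ref{gauge}), they form the group
$$\ker\big(H^2_\Gamma(\C,k^*)\to H^2(\C,k^*)\big).$$
The simple $c$-modules on the orbit $O$ of $\alpha$ correspond to the
irreducible projective representations of the stabilizer
$\Gamma_\alpha$ with cocycle $c_\alpha$. So $d_O^2$ is the index in
$\Gamma_\alpha$ of the radical of the bicharacter
$c_\alpha(x,y)c_\alpha(y,x)^{-1}$. A class in the above kernel comes
from a grading on $M(\rho,k)$ if and only if $d_O$ divides $m_O$ for
every orbit $O$.
\end{example}

\end{document}
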